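# A Short Proof that Concentrated Degrees are Optimal for Left-perfect Matchings in Random Bipartite Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let each of the $n$ left nodes of a bipartite multigraph independently draw a degree from its own distribution and then pick that many random neighbors among $m\ge n$ right nodes. A theorem of Dietzfelbinger and Rink says that, for a given average expected degree $\bar\Delta$, distributions that maximize the probability of a left-perfect matching use only the degrees $\lfloor\bar\Delta\rfloor$ and $\lceil\bar\Delta\rceil$. We give a short proof that needs no structure theory of matchings. Since a matching uses only one edge at each left node, two second differences of the failure probability are bounded below by expectations of squares. The theorem then follows from Jensen's inequality and a single exchange of degrees. The proof covers all $n\ge3$. For $n=2$, which the original statement includes, the theorem is false in general, and we determine all optimal distributions.

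## 1 Introduction

Let $S$ be a set of $n$ left nodes and $T$ a set of $m$ right nodes, where $2\le n\le m$. Every $x\in S$ is given a probability mass function $\rho_x$ on $\{1,\dots,m\}$. A random bipartite multigraph is generated in two steps. First, the degrees $D_x$ are drawn independently, $D_x$ according to $\rho_x$. Then each $x$ receives $D_x$ edges, and the right ends of all edges are chosen from $T$ independently and uniformly. We write $\Delta_x=\mathrm E(D_x)$ and $\bar\Delta=\frac1n\sum_{x\in S}\Delta_x$.

Throughout, a *matching* is required to cover $S$, and the *failure probability* is the probability that there is none. A sequence $(\rho_x)_{x\in S}$ is *optimal* if its failure probability is minimal among all sequences with the same parameters $(n,m,\bar\Delta)$. By compactness the minimum is attained for every $\bar\Delta\in[1,m]$.

### 1.1 Motivation and Related Work

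In offline cuckoo hashing the left nodes are keys, the right nodes are table cells, and a matching is a placement of all keys. Irregular degrees are known to help in erasure codes [4], so one may ask whether they help here too. For neighbors chosen without replacement, Dietzfelbinger et al. [1, Proposition 4] showed that if every mean $\Delta_x$ is prescribed, then $D_x$ should take only the values $\lfloor\Delta_x\rfloor$ and $\lceil\Delta_x\rceil$. Dietzfelbinger and Rink [2] treated the model above, where only the average of the means is prescribed, so that different nodes have to be compared.

Their proof is the only one we know of. It removes two left nodes and classifies the right nodes of the remaining graph as blocked, free, or half-free. An alternating-path argument yields an equivalence relation on the non-blocked nodes, and from it an exact formula for the failure probability. Two estimates of this formula, one by differentiation and one by the binomial theorem, then justify two different modifications of the pair of distributions. The second of these is a perturbation with three cases.

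From [1,2] we keep the plan of improving a sequence at one or two nodes, and the single-node statement (Lemma 1). The fact that balancing two fixed degrees lowers the failure probability is also due to [2, Section 2.1]. We prove both from scratch, and simplify in two places.

- The balancing inequality is obtained by conditioning on all but two *edges* and completing a square. This replaces the classification of right nodes, the alternating paths, the exact formula, and its estimates. The device is the Cauchy–Schwarz argument familiar from subgraph densities; see, e.g., [3, Section 2].
- One exchange, from $(D_y,D_z)$ to $(l,\,D_y+D_z-l)$ for a suitable integer $l$, replaces both two-node modifications.

### 1.2 Results

The main theorem of [2] reads as follows, apart from the range of the parameters.

**Theorem 1.** *Let $3\le n\le m$ and $1\le\bar\Delta\le m$. Every optimal sequence $(\rho_x)_{x\in S}$ satisfies, for each $x\in S$,*

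*(i) $\rho_x(\bar\Delta)=1$, if $\bar\Delta$ is an integer;*

*(ii) $\rho_x(\lfloor\bar\Delta\rfloor)+\rho_x(\lceil\bar\Delta\rceil)=1$, otherwise.*

In [2] this is stated for $n\ge2$ and $\bar\Delta\ge2$. The bound $\bar\Delta\ge2$ is not needed, but $n=2$ is a real exception. For example, if $n=2$, $m\ge3$, and $\bar\Delta=2$, then the fixed degrees $(1,3)$ and $(2,2)$ both have failure probability $m^{-3}$, and both are optimal. The next statement settles this case.

**Proposition 1.** *Let $S=\{y,z\}$ and $2\le\bar\Delta\le m$.*

*(i) A sequence is optimal if and only if $D_y+D_z\in\{\lfloor2\bar\Delta\rfloor,\lceil2\bar\Delta\rceil\}$ with probability 1.*

*(ii) Some optimal sequence satisfies the conclusion of Theorem 1. All of them do if and only if $\bar\Delta\ge m-\frac12$.*

Thus we prove [2, Theorem 1] for all parameters for which it is true.

**Overview of the paper.** Section 2 contains the complete proof of Theorem 1. The case of two left nodes is treated in Section 3.

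## 2 Optimality of Two Adjacent Degrees

Assume $3\le n\le m$. Theorem 1 rests on two properties of optimal sequences. The first concerns a single node.

**Lemma 1** (cf. [1, Proposition 4] and [2, Lemma 1]). *In an optimal sequence, each $D_x$ takes only the values $\lfloor\Delta_x\rfloor$ and $\lceil\Delta_x\rceil$.*

The second relates different nodes.

**Lemma 2.** *In an optimal sequence there are no nodes $y,z\in S$ and integer $l$ with $\Delta_z<l<\Delta_y$.*

To deduce the theorem, take an optimal sequence and let $k=\lfloor\min_x\Delta_x\rfloor$. By Lemma 2 all means lie in $[k,k+1]$, and hence so does $\bar\Delta$. By Lemma 1 all degrees lie in $\{k,k+1\}$. This gives (ii). If $\bar\Delta$ is an integer, then it is an endpoint of $[k,k+1]$. All means must then equal $\bar\Delta$, and Lemma 1 gives (i).

Both lemmas are consequences of convexity. Fix two distinct left nodes $y,z$ and the distributions of all other left nodes. For integers $a,b\ge1$ let $F(a,b)$ be the failure probability when $y$ has degree $a$ and $z$ has degree $b$. The failure probability of the sequence is then $\mathrm E\,F(D_y,D_z)$. Interchanging the names of $y$ and $z$ shows that $F(a,b)=F(b,a)$.

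**Lemma 3.** *For all integers $a,b\ge1$,*

$$F(a+2,b)-2F(a+1,b)+F(a,b)>0, \tag{1}$$

$$F(a+2,b)-2F(a+1,b+1)+F(a,b+2)>0. \tag{2}$$

We prove Lemma 3 first, and derive Lemmas 1 and 2 from it in Sections 2.2 and 2.3. A function on an interval of integers is called *strictly convex* if its second differences are positive.

### 2.1 The Failure Probability is Convex in Two Directions

Let $H$ be the random graph in which $y$ has degree $a$ and $z$ has degree $b$. Write $H+yv$ for $H$ with an extra edge from $y$ to $v$. We use three random variables determined by $H$:

- $I$ is $1$ if $H$ has no matching, and $0$ otherwise;
- $Y$ is the fraction of $v\in T$ for which $H+yv$ has no matching;
- $Z$ is the fraction of $v\in T$ for which $H+zv$ has no matching.

Note that $IY=Y$, since adding an edge cannot destroy a matching.

Let $u,v\in T$ be uniform, and independent of each other and of $H$. A matching uses only one edge at $y$. So $H+yu+yv$ has no matching if and only if neither $H+yu$ nor $H+yv$ has one. Given $H$, this has probability $Y^2$. Hence

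$$F(a,b)=\mathrm E(I),\qquad F(a+1,b)=\mathrm E(Y),\qquad F(a+2,b)=\mathrm E(Y^2),$$

and in the same way $F(a,b+2)=\mathrm E(Z^2)$. If $H+yu+zv$ has no matching, then neither of its subgraphs $H+yu$ and $H+zv$ has one. Hence

$$F(a+1,b+1)\le\mathrm E(YZ).$$

It follows that

$$
\begin{aligned}
F(a+2,b)-2F(a+1,b)+F(a,b)&=\mathrm E\big((Y-I)^2\big),\\
F(a+2,b)-2F(a+1,b+1)+F(a,b+2)&\ge\mathrm E\big((Y-Z)^2\big).
\end{aligned}
$$

One event shows that both expectations are positive. Choose a third left node $w$. With positive probability every left node of $H$ sends all its edges to a single right node, and these right nodes are distinct, except that $y$ and $w$ share theirs. Then $y$ and $w$ cannot both be matched, whatever edge is added at $z$, so $I=Z=1$. Only $n-1<m$ right nodes are used, and joining $y$ to an unused one creates a matching, so $Y<1$. This proves Lemma 3. ∎

### 2.2 Each Degree is a Rounding of its Mean

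For real $\mu\ge1$ let $R(\mu)$ be the unique distribution on $\{\lfloor\mu\rfloor,\lceil\mu\rceil\}$ with mean $\mu$. We need the standard integer form of Jensen's inequality.

**Claim 1.** *Let $\varphi$ be strictly convex on the positive integers. Among bounded random positive integers $D$ with mean $\mu$, the value $\mathrm E\,\varphi(D)$ is minimal exactly when $D$ has distribution $R(\mu)$.*

*Proof of Claim.* Let $L$ be the affine function that agrees with $\varphi$ at $\lfloor\mu\rfloor$ and $\lfloor\mu\rfloor+1$. At all other positive integers $\varphi>L$. So $\mathrm E\,\varphi(D)\ge L(\mu)$, with equality exactly when $D$ is confined to these two points. □

Now let $y$ be any left node, and choose $z\ne y$. By independence the failure probability is $\mathrm E\,\varphi(D_y)$, where $\varphi(a)=\mathrm E\,F(a,D_z)$. By (1) the function $\varphi$ is strictly convex. Unless $\rho_y=R(\Delta_y)$, replacing $\rho_y$ by $R(\Delta_y)$ therefore lowers the failure probability. This replacement preserves $\bar\Delta$ and keeps the degree in $\{1,\dots,m\}$. Lemma 1 follows. ∎

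### 2.3 No Integer Separates Two Means

Suppose that an optimal sequence has $\Delta_z<l<\Delta_y$ for an integer $l$. By Lemma 1 we always have $D_z\le l\le D_y$. The events $D_z<l$ and $l<D_y$ are independent and have positive probability, so with positive probability both occur. Give $y$ and $z$ the new degrees

$$D_y'=l,\qquad D_z'=D_y+D_z-l.$$

Both lie between $D_z$ and $D_y$, hence in $\{1,\dots,m\}$. Their sum is unchanged, and so is $\bar\Delta$. The $n$ degrees are still independent, because $D_y'$ is constant and $D_z'$ depends only on $(D_y,D_z)$. Thus we have another sequence with the same parameters.

Consider any outcome $D_y=a$, $D_z=b$. By (2), the function $g(t)=F(t,a+b-t)$ is strictly convex on $\{b,\dots,a\}$. By symmetry it has the value $F(a,b)$ at both endpoints. Hence

$$F(l,a+b-l)=g(l)\le F(a,b),$$

with strict inequality if $b<l<a$. Taking expectations gives $\mathrm E\,F(D_y',D_z')<\mathrm E\,F(D_y,D_z)$, contrary to optimality. This proves Lemma 2 and completes the proof of Theorem 1. ∎

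## 3 An Exception: Two Left Nodes

It remains to prove Proposition 1. For $S=\{y,z\}$ there is no matching exactly when all edges end in the same right node. So

$$F(a,b)=m^{1-(a+b)},$$

which is a strictly convex function of $a+b$ alone. By Claim 1, the optimal sequences are exactly those in which $D_y+D_z$ has distribution $R(2\bar\Delta)$, provided that such a sequence exists.

Every integer $c$ for which both $c$ and $2\bar\Delta-c$ lie in $[1,m]$ gives such a sequence: let $D_y=c$, and let $D_z$ have distribution $R(2\bar\Delta-c)$. For $c_0=\lfloor\bar\Delta+\frac12\rfloor$, both $c_0$ and $2\bar\Delta-c_0$ lie in $[\lfloor\bar\Delta\rfloor,\lceil\bar\Delta\rceil]$. This proves (i) and the first part of (ii).

If $\bar\Delta\ge m-\frac12$, then (i) forces $D_y+D_z\ge2m-1$. So both degrees lie in $\{m-1,m\}$, and both equal $m$ if $\bar\Delta=m$, as required.

If $\bar\Delta<m-\frac12$, take $c=c_0+1\le m$. Then

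$$1\le\lfloor\bar\Delta\rfloor-1\le2\bar\Delta-c<\lfloor\bar\Delta\rfloor.$$

So $c$ gives an optimal sequence in which $D_z=\lfloor\bar\Delta\rfloor-1$ with positive probability. ∎

The exception is also visible in [2, Section 2.1]. The strict inequality $\mathrm{fail}(k,l)>\mathrm{fail}(k-1,l+1)$ asserted there is an equality when no right node is blocked, and for $n=2$ this is always the case.

## 4 Conclusion

The concentration of optimal degrees on $\lfloor\bar\Delta\rfloor$ and $\lceil\bar\Delta\rceil$ follows from the symmetry of the failure probability and its convexity in two directions. Uniformity of the neighbors is not essential. If all edges draw their right ends independently from one distribution with support $T$, then Section 2 remains valid with $u,v$ drawn from that distribution and "fraction" read as "probability mass". For non-integral $\bar\Delta$, the argument does not decide how the probabilities of the two degrees are best assigned to the nodes, which is the subject of [2, Conjecture 1].
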